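\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}

\title{On Subalgebras of Griess Algebras\\ of Holomorphic Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roitman embedded every commutative algebra $A$ with a non-degenerate invariant form into the Griess algebra $V_2$ of a simple vertex algebra $V$. We show that $V$ can be taken rational, $C_2$-cofinite, holomorphic and framed if and only if $A$ is finite-dimensional, has a unit and is defined over the algebraic numbers. All such $A$ already occur in the vertex operator algebras of the extended Hamming codes. Any finite group of automorphisms of $A$ can be made to act on $V$. If the unit $e$ is not isotropic, then after a rescaling of the form $2e$ can be made the Virasoro element. When the form is disregarded, a single holomorphic $V$ contains all complex commutative algebras of a given dimension.
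\end{abstract}

\section{Introduction}

We work over $\C$. A graded vertex algebra is \emph{OZ} if $V=\C\mathbf 1\oplus V_2\oplus V_3\oplus\cdots$. Its \emph{Griess algebra} is the space $V_2$ with the commutative product $ab=a_{(1)}b$ and the symmetric form $\form ab\mathbf 1=a_{(3)}b$. This form is invariant, that is, $\form{ab}c=\form a{bc}$ \cite{FLM}. By a \emph{metrized algebra} we mean a finite-dimensional commutative, not necessarily associative, algebra with a symmetric invariant form, which may be degenerate. Embeddings and automorphisms of metrized algebras preserve the forms.

Roitman \cite[Theorem 1.1]{R} proved that a commutative algebra $A$ with a non-degenerate invariant form embeds into the Griess algebra of a simple OZ vertex algebra. Twice the unit of $A$, if there is one, can be made the Virasoro element, and a finite group of automorphisms of $A$ can be made to act. He remarks in \cite[Section 1.4]{R} that his vertex algebras are unlikely to satisfy finiteness conditions or to have a good representation theory. We prove an embedding theorem in which the vertex algebra belongs to the same class as the Moonshine module.

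\subsection{Formulation of the results}

A simple vertex operator algebra (VOA) is \emph{framed} if it contains a tensor power of $L(\frac12,0)$ with the same Virasoro element. Framed VOAs are rational, $C_2$-cofinite and self-dual \cite{DGH,LY}. A rational VOA is \emph{holomorphic} if it is its own unique irreducible module. Let $H^m$ be Miyamoto's code VOA \cite{M} of the extended Hamming code of length $2^m$, see Section~\ref{sec:VX}. It is framed and OZ. We say that a metrized algebra is \emph{defined over $\Qb$} if in some basis its structure constants and Gram matrix are algebraic.

\begin{theorem}\label{main}
Let $A$ be a metrized algebra defined over $\Qb$. Assume that $\form ab=\tau(ab)$ for some $\tau\in A^*$, which is automatic if $A$ has a unit.
\begin{enumerate}
\item[\rm(a)] The algebra $A$ embeds into $H^m_2$ for all large $m$. It also embeds into the Griess algebra of a holomorphic framed OZ VOA.
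\item[\rm(b)] Let $A$ have a unit $e$ with $\form ee\ne0$, and let $A[c]$ be $A$ with the form rescaled so that $\form{2e}{2e}=c/2$. For every sufficiently large $c\in\frac12\Z$ there is a framed OZ VOA $V$ such that $A[c]\subseteq V_2$ and $2e$ is the Virasoro element of $V$. For every sufficiently large $c\in8\Z$ there is a holomorphic such $V$.
\item[\rm(c)] Let $G$ be a finite group of automorphisms of $A$. The holomorphic VOA in {\rm(a)} can be chosen so that the action of $G$ extends to it. The same holds in {\rm(b)} for all large $c\in8|G|\Z$.
\end{enumerate}
\end{theorem}

In the non-degenerate case this gives a classification.

\begin{theorem}\label{iff}
For a non-degenerate metrized algebra $A$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $A$ has a unit and is defined over $\Qb$;
\item[\rm(ii)] $A$ embeds into $H^m_2$ for some $m$;
\item[\rm(iii)] $A$ embeds into the Griess algebra of a holomorphic framed OZ VOA;
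\item[\rm(iv)] $A$ embeds into the Griess algebra of an OZ VOA that is defined over $\Qb$.
\end{enumerate}
\end{theorem}

The arithmetic condition comes from the form alone.

\begin{theorem}\label{abstract}
For every $n$ there is an $m$ such that every complex commutative algebra of dimension $n$ is isomorphic to a subalgebra of $H^m_2$ on which the form vanishes.
\end{theorem}

In particular, every polynomial identity common to the Griess algebras of holomorphic framed VOAs follows from commutativity. Taking $\dim A=1$, we see that the central charges of the Virasoro vectors in these Griess algebras are exactly the algebraic numbers.

Theorem~\ref{main} has hypotheses that are absent from \cite{R}, and its conclusion forces them. A VOA has $\dim V_2<\infty$, its Virasoro element $\omega$ gives $\form ab=\frac12\form{ab}\omega$, and Theorem~\ref{iff} accounts for the field $\Qb$. The rescaling in (b) is also unavoidable. A framed VOA has $c\in\frac12\Z$, a holomorphic one has $c\in8\Z$, and there are only finitely many framed VOAs for each $c$ \cite{LY}.

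The proof uses free fermions. The Griess algebra of an OZ code VOA is spanned by orthogonal Virasoro vectors $\omega_x$ and by products of four fermions. We look for an embedding $a\mapsto\sum_xv_x(a)\omega_x+y(a)$, where $v_x\in A^*$ and $y$ is quartic. The main step constructs maps $y$ that respect the product up to a prescribed error along the $\omega_x$. One such error is available for each relation $v_1+v_2=v_3+v_4$. Superposing these maps reduces the theorem to finding functionals $v_x$ with suitable moments of degree at most three.

\subsection{Previously known results}

The closest result is Roitman's theorem quoted above. Our proof does not use it or its method of correlation functions. Other realizations concern special classes, such as associative and Jordan algebras \cite{L96,L99,AM}, associative subalgebras of the Moonshine Griess algebra \cite{DLMN}, and some of the code algebras of \cite{CMR}. We know of no earlier embedding theorem for general $A$ with a rational target.

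For $\dim A=1$ the problem is to find Virasoro vectors. In affine VOAs they are the solutions of the Virasoro master equation, surveyed in \cite{HKOC}. Many solutions with irrational algebraic central charge are known there, some of them built from graphs. It is also known that the central charge is constant in continuous families of solutions, and Proposition~\ref{necessary} extends that observation to subalgebras.

We borrow two combinatorial devices: operators that anticommute along the edges of a graph \cite{GH}, and the tournament on seven points in which any two points are beaten by a third \cite{E}. The passage from code VOAs to holomorphic ones is due to Lam and Yamauchi \cite{LY}.

\subsection{Organization of the manuscript}

Section~\ref{sec:general} collects facts about fermions and codes and proves the necessary conditions. Section~\ref{sec:graph} represents an arbitrary product by matrices supported on a graph. Section~\ref{sec:real} turns these matrices into quartic elements and proves Theorem~\ref{abstract}. Section~\ref{sec:moments} solves the moment problem. In Section~\ref{sec:emb} we assemble the embedding and deduce Theorems~\ref{main} and~\ref{iff}.

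\subsection{Further questions}

We do not know whether the rescaling in Theorem~\ref{main}(b) can be avoided when $\form ee\in\Q$ by using rational VOAs that are not framed. Our embeddings use isotropic vectors, so they do not describe the real subalgebras of Griess algebras with positive definite form. Finally, we do not prove that (iv) of Theorem~\ref{iff} covers all rational $C_2$-cofinite OZ VOAs. That is a question of deformation rigidity, for which see \cite{LQ}.

\section{General facts about fermions and codes}\label{sec:general}

\subsection{Free fermions}

Let $U$ be a finite-dimensional space with a non-degenerate symmetric form $(\,,)$. The vertex superalgebra $\mathcal F(U)$ is generated by odd elements $\xi\in U$ of degree $\frac12$ with $[\xi_{(m)},\eta_{(n)}]_+=\delta_{m+n,-1}(\xi,\eta)$; see \cite{K}. We identify $\xi_1\cdots\xi_r\in\Lambda^rU$ with $\xi_{1(-1)}\cdots\xi_{r(-1)}\mathbf 1$. Wick's theorem has the following consequence.
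\begin{itemize}
\item[(W)] Let $y,y'\in\Lambda U$ be monomials. If all factors of $y$ are orthogonal to all factors of $y'$, then $y_{(-1)}y'=yy'$. If this holds with the exception of at most one factor of $y$, then $y_{(1)}y'=0$.
\end{itemize}

The space $\mathcal F(U)_1=\Lambda^2U$ is identified with $\mathfrak{so}(U)$ by $(\xi\eta)_{(0)}\zeta=(\eta,\zeta)\xi-(\xi,\zeta)\eta$. Then $x_{(0)}x'=[x,x']$ and $x_{(1)}x'=\form x{x'}\mathbf 1$, where $\form x{x'}=\frac12\operatorname{tr}(xx')$. Explicitly,
\[
\form{\xi\eta}{\xi'\eta'}=(\xi,\eta')(\eta,\xi')-(\xi,\xi')(\eta,\eta').
\]
Suppose that $U=U'\perp U''$, and take $x,x'\in\Lambda^2U'$, $z,z'\in\Lambda^2U''$, $\xi\in U'$ and $\eta\in U''$. From $(xz)_{(n)}=\sum_{i+j=n-1}x_{(i)}z_{(j)}$ we get
\begin{gather}
(xz)_{(1)}(x'z')=\form x{x'}\,z_{(-1)}z'+[x,x'][z,z']+\form z{z'}\,x_{(-1)}x',\label{tensor}\\
(xz)_{(1)}(\xi\eta)=(x_{(0)}\xi)(z_{(0)}\eta),\qquad (xz)_{(n)}(\xi\eta)=0\quad(n\ge2).\label{action}
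\end{gather}
A unit vector $\xi$ gives a Virasoro vector $\omega_\xi=\frac12\xi_{(-2)}\xi$ of central charge $\frac12$. For orthonormal $\xi,\eta$ we have
\begin{equation}\label{square}
(\xi\eta)_{(-1)}(\xi\eta)=-2(\omega_\xi+\omega_\eta).
\end{equation}

\subsection{The algebras $V(X)$}\label{sec:VX}

Let $X$ be a finite subset of a vector space over $\F_2$. Let $D(X)\subseteq\F_2^X$ be the code formed by the restrictions of affine functions, and put $C(X)=D(X)^\perp$. The words of $C(X)$ are the subsets of $X$ with even size and zero sum. None has size $2$. Those of size $4$ are the affine planes contained in $X$, which we call the \emph{planes of $X$}.

Let $\C^X$ have an orthonormal basis $\xi_x$, and write $\omega_x=\omega_{\xi_x}$. The superalgebra $\mathcal F(\C^X)$ is graded by $\F_2^X$, according to the parity of the number of modes of each $\xi_x$. The sum of the components indexed by $C(X)$ is the code VOA of $C(X)$ \cite{M}. We denote it by $V(X)$, so that $H^m=V(\F_2^m)$. It is a framed OZ VOA with Virasoro element $\omega=\sum_x\omega_x$, and
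\[
V(X)_2=\bigoplus_{x\in X}\C\omega_x\oplus Q(X),
\]
where $Q(X)$ is spanned by the monomials $\xi_{x_1}\xi_{x_2}\xi_{x_3}\xi_{x_4}$ over the planes of $X$. We have
\[
\omega_x\omega_{x'}=2\delta_{xx'}\omega_x,\qquad \form{\omega_x}{\omega_{x'}}=\tfrac14\delta_{xx'},\qquad \form{\omega_x}{Q(X)}=0.
\]
The operator $\omega_{x(1)}$ multiplies a monomial by $\frac12$ if it contains $\xi_x$, and by $0$ otherwise. An injective affine map taking $X$ into $X'$ induces an embedding $V(X)\subseteq V(X')$.

\begin{lemma}\label{holo}
Suppose that $16$ divides $|X|$, and that the weight of every non-zero word of $D(X)$ is divisible by $8$ and greater than $16$. Then $V(X)$ lies in a holomorphic framed OZ VOA with the same Virasoro element. This applies to $H^m$ for $m\ge6$.
\end{lemma}

\begin{proof}
We use the following theorem of Lam and Yamauchi \cite{LY}. Let $C$ be an even code of length divisible by $16$ such that $C^\perp\subseteq C$ and all weights of $C^\perp$ are divisible by $8$. Assume that for each $\alpha\in C^\perp$ the code $C$ contains a doubly even self-dual code on $\supp\alpha$. Then there is a holomorphic framed VOA $\bigoplus_{\alpha\in C^\perp}V^\alpha$, where $V^0$ is the code VOA of $C$ and $V^\alpha$ is a sum of modules $\bigotimes_xL(\frac12,h_x)$ with $h_x=\frac1{16}$ exactly on $\supp\alpha$.

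Take $C=C(X)$. Since $D(X)$ is doubly even, $C^\perp\subseteq C$. For $\alpha\in D(X)$, the identity $|\alpha+\beta|=|\alpha|+|\beta|-2|\alpha\cap\beta|$ shows that the restriction of $D(X)$ to $\supp\alpha$ is doubly even. It contains the all-ones word and its length is divisible by $8$, so it lies in a doubly even self-dual code \cite{MST}. The latter is orthogonal to $D(X)$ and hence lies in $C$. Thus the theorem applies. For $\alpha\ne0$ all degrees in $V^\alpha$ are at least $|\alpha|/16>1$, so the extension is OZ.
\end{proof}

\subsection{Necessary conditions}

\begin{proposition}\label{necessary}
Let $V$ be an OZ VOA and $A\subseteq V_2$ a non-degenerate subalgebra. Then $A$ has a unit. If $V_2$ is defined over $\Qb$, then so is $A$.
\end{proposition}

\begin{proof}
Let $e$ be the orthogonal projection of $\omega/2$ to $A$. For $a,b\in A$ we have $\form{ea}b=\form{\omega/2}{ab}=\form ab$, so $e$ is a unit.

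Let $r=\dim A$. The orthonormal tuples $b=(b_1,\dots,b_r)$ in $V_2$ with $b_ib_j=\sum_k\form{b_ib_j}{b_k}b_k$ form a variety defined over $\Qb$. Every irreducible component has a $\Qb$-point. Hence an orthonormal basis of $A$ can be joined to a $\Qb$-point by a piecewise smooth path $b(t)$ in this variety.

The matrix $\theta_{ij}=\form{\dot b_i}{b_j}$ is skew, so the solution of $\dot g=-g\theta$, $g(0)=1$, is orthogonal. Replacing $b$ by $gb$ keeps the subalgebras and makes each $\dot b_i$ orthogonal to all $b_j$. Then
\[
\tfrac d{dt}\form{b_ib_j}{b_k}=\form{\dot b_i}{b_jb_k}+\form{\dot b_j}{b_ib_k}+\form{\dot b_k}{b_ib_j}=0.
\]
So all metrized algebras along the path are isomorphic.
\end{proof}

\section{Matrices supported on a graph}\label{sec:graph}

In Sections~\ref{sec:graph} and~\ref{sec:real}, $A$ is any commutative algebra of dimension $n$, and $S^2A^*$ is the space of quadratic forms on $A$. We write $q(a)=q(a,a)$. The \emph{restriction} $M|_E$ of a matrix to a set $E$ of positions is obtained by replacing all other entries by $0$.

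\begin{proposition}\label{graph}
There is a finite directed graph $(\Gamma,E)$, depending only on $n$ and having no directed cycles of length $1$, $2$ or $3$, with the following property. For any $A$, $\lambda\in A^*$ and $q\in S^2A^*$ there are linear maps $M:A\to\End\C^\Gamma$, $p:A\to\C^\Gamma$ and $p':A\to(\C^\Gamma)^*$, with $p$ injective, such that for all $a\in A$
\begin{gather}
M(a)=M(a)|_E,\qquad M(a)^2|_E=M(a^2),\label{mask}\\
M(a)p(a)=2p\big(a^2-\lambda(a)a\big),\qquad p'(a)M(a)=2p'\big(a^2-\lambda(a)a\big),\qquad p'(a)p(a)=q(a).\label{der}
\end{gather}
\end{proposition}

\subsection{A solution of \eqref{der}}

Let $*$ be the commutative product with $a*a=2(a^2-\lambda(a)a)$. On the space $A\oplus A^*$ define
\[
p_0(a)=(a,0),\qquad p'_0(a)(c,f)=q(a,c)+f(a),\qquad \rho(a)(c,f)=(a*c,\tilde f),
\]
where $\tilde f(b)=f(a*b)+q(a*b,c)-q(a,b*c)$. Substitution gives
\[
\rho(a)p_0(a)=p_0(a*a),\qquad p'_0(a)\rho(a)=p'_0(a*a),\qquad p'_0(a)p_0(a)=q(a).
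\]
Identify $A\oplus A^*$ with $\C^O$, where $|O|=2n$. It now suffices to find $M$ satisfying \eqref{mask} and linear maps $\iota:\C^O\to\C^\Gamma$, $\pi:\C^\Gamma\to\C^O$ with
\begin{equation}\label{summand}
\pi\iota=1,\qquad M(a)\iota=\iota\rho(a),\qquad \pi M(a)=\rho(a)\pi.
\end{equation}
Indeed, $p(a)=\iota p_0(a)$ and $p'(a)=p'_0(a)\pi$ then satisfy \eqref{der}.

\subsection{Some constant matrices}

On $\C^{\Z/6}$ let $T$ be the cyclic shift and $W=\operatorname{diag}((-1)^t)$, so that $WT=-TW$. Let $\mathbf j$, $\alpha$, $\beta$ be the indicator columns of $\Z/6$, $\{0,1\}$, $\{0,3\}$. Put
\[
\mathsf J=\mathbf j\mathbf j^\top W,\qquad \mathsf L=\mathbf j\alpha^\top W,\qquad \mathsf R=\beta\mathbf j^\top W,\qquad \mathsf D=(T^2+T^3)W.
\]
Each of $\mathsf L,\mathsf R,\mathsf D$ is a restriction of $\mathsf J$, and
\begin{equation}\label{six}
\mathsf{LR}=\mathsf J,\qquad \mathsf{LL}=\mathsf{RL}=\mathsf{RR}=\mathsf{RD}=\mathsf{DL}=0,\qquad \mathsf D^2=T^4-1.
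\end{equation}
In particular $\mathsf D^2$ vanishes on $\supp\mathsf D$. Since $\mathsf D^2$ is diagonalizable and non-zero, $\mathsf D$ has an eigenvalue $\theta\ne0$ with right and left eigenvectors $f,f'$ such that $f'f=1$. By \eqref{six}, $\mathsf Rf=0$ and $f'\mathsf L=0$.

Let $\mathsf Z$ be the adjacency matrix of the directed Cayley graph of $\Z/15$ with steps $1,2,4,8$. Doubling permutes the steps, and the sums of two distinct steps are $3,5,6,9,10,12$. Hence $\mathsf Z^2$ restricts to $\mathsf Z$ on $\supp\mathsf Z$, and no sum of one, two or three steps is $0$. The constant vector is a left and right eigenvector of $\mathsf Z$ with eigenvalue $4$.

\subsection{Proof of Proposition~\ref{graph}}

Fix a basis $x_1,\dots,x_n$ of $A^*$ and write $[n]=\{1,\dots,n\}$. Take the set of \emph{colours} $\mathcal C=O\sqcup(\Z/7\times[n]\times[n])$. The colour $(h,s,t)$ has \emph{height} $h$, and the elements of $O$ have height $0$. Write $c'\succ c$ if $c'\notin O$ and the height of $c'$ minus that of $c$ lies in $\{1,2,4\}\subset\Z/7$. This relation is asymmetric.

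Define $\ell:\mathcal C\times\mathcal C\to A^*$ as follows. If $c'=(h,s,t)\succ c$, then $\ell(c,c')=x_s$ and $\ell(c',c)=x_t$. For $o,o'\in O$ let $\ell(o,o')(a)=\rho(a)_{oo'}/(4\theta)$. All other values are $0$.

Put $\mathcal K=\mathcal C\times\mathcal C\times[n]\times[n]$ and $\mathcal N=O\sqcup\mathcal K$. We give each $i\in\mathcal N$ a colour $c(i)$ and a weight $w_i\in\C$. For $o\in O$ let $c(o)=o$ and $w_o=1$. Every element of $\Z/7$ is a difference of two elements of $\{1,2,4\}$. So for $k=(c_1,c_2,s,t)$ we can fix a colour $c(k)=(h,s,t)$ with $c(k)\succ c_1$ and $c(k)\succ c_2$. Choose the weights on $\mathcal K$ so that
\begin{equation}\label{weights}
\ell(c_1,c_2)(a^2)=\sum_{s,t}w_{(c_1,c_2,s,t)}\,x_s(a)x_t(a).
\end{equation}

Consider three subsets of $\mathcal N\times\mathcal N$, where $k=(c_1,c_2,s,t)$ runs over $\mathcal K$:
\[
I_L=\{(i,k):c(i)=c_1\},\qquad I_R=\{(k,j):c(j)=c_2\},\qquad I_O=O\times O.
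\]
They are disjoint, because $(i,j)\in I_L$ implies $c(j)\succ c(i)$ and $(i,j)\in I_R$ implies $c(i)\succ c(j)$. Let $G(a)_{ij}=\ell(c(i),c(j))(a)\,w_j$, and let $G_L,G_R,G_O$ be the restrictions of $G$ to these sets. By \eqref{weights} and the definition of $\ell$,
\[
G_L(a)G_R(a)=G(a^2).
\]
The non-zero columns of $G_L$ and rows of $G_R$ are indexed by $\mathcal K$, so $G_L(a)G_O(a)=G_O(a)G_R(a)=0$.

Now set $M_0=G_L\otimes\mathsf L+G_R\otimes\mathsf R+G_O\otimes\mathsf D$. This is the restriction of $G\otimes\mathsf J$ to
\[
E_0=(I_L\times\supp\mathsf L)\cup(I_R\times\supp\mathsf R)\cup(I_O\times\supp\mathsf D).
\]
By \eqref{six},
\[
M_0(a)^2=G(a^2)\otimes\mathsf J+G_O(a)^2\otimes\mathsf D^2 .
\]
The last term vanishes on $E_0$, so $M_0(a)^2|_{E_0}=M_0(a^2)$. Therefore \eqref{mask} holds for
\[
\Gamma=\mathcal N\times\Z/6\times\Z/15,\qquad E=E_0\times\supp\mathsf Z,\qquad M=M_0\otimes\mathsf Z.
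\]
The graph depends only on $n$, and the projection to $\Z/15$ excludes directed cycles of length at most $3$.

Finally, let $\mathbf u\in\C^{\Z/15}$ be the all-ones column and $\mathrm{pr}:\C^{\mathcal N}\to\C^O$ the coordinate projection. Put $\iota(z)=z\otimes f\otimes\mathbf u$ and $\pi=\mathrm{pr}\otimes f'\otimes\frac1{15}\mathbf u^\top$. We have $G_L(a)\C^O=0$, $\mathsf Rf=0$, $\mathrm{pr}\,G_R(a)=0$ and $f'\mathsf L=0$. So only the term with $G_O=\rho/(4\theta)$ contributes to $M\iota$ and $\pi M$, which gives \eqref{summand}. \qed

\section{Realizable functions}\label{sec:real}

\subsection{Definition and superposition}

For $X$ as in Section~\ref{sec:VX} and a function $v:X\to A^*$, put $\omega_v(a)=\sum_xv_x(a)\omega_x$.

\begin{definition}
A function $q:X\to S^2A^*$ is \emph{realizable over $(X,v)$} if there is an injective linear map $y:A\to Q(X)$ such that for all $a\in A$
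\begin{equation}\label{real}
y(a)_{(1)}y(a)+2\,\omega_v(a)_{(1)}y(a)=y(a^2)+\sum_{x\in X}q_x(a)\,\omega_x.
\end{equation}
\end{definition}

This property is preserved by injective affine maps. Functions on a subset will be extended by zero.

\begin{lemma}\label{super}
Let $X_1,\dots,X_r\subseteq X$, $r\ge1$, meet pairwise in at most one point. If $q_j$ is realizable over $(X_j,v|_{X_j})$ for each $j$, then $\sum_jq_j$ is realizable over $(X,v)$.
\end{lemma}

\begin{proof}
Add the corresponding maps $y_j$. The cross terms in \eqref{real} vanish by (W). The sum is injective because the spaces $Q(X_j)$ are spanned by disjoint sets of monomials.
\end{proof}

\subsection{The basic realizable function}

\begin{proposition}\label{basic}
There are $k\ge2$ and disjoint non-empty sets $Z_1,\dots,Z_4\subset\F_2^k$ of equal size, depending only on $n$, with the following property. Let $v_1,\dots,v_4\in A^*$ satisfy $v_1+v_2=v_3+v_4$, and let $v$ be $v_r$ on $Z_r$ and $0$ elsewhere. Put
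\[
\kappa=1_{Z_1}+1_{Z_2}-1_{Z_3}-1_{Z_4}.
\]
Then $q\kappa$ is realizable over $(\F_2^k,v)$ for every $q\in S^2A^*$.
\end{proposition}

\begin{proof}
We first solve \eqref{real} in an algebra $\mathcal F(U)$, and then move the solution into a code VOA.

\emph{Step 1: the fermions.} Apply Proposition~\ref{graph} to $\lambda=v_1+v_2$ and the form $-q/8$. Take two copies $\Gamma_+,\Gamma_-$ of the graph, each with its copy of $M,p,p'$. In this proof $(\Gamma,E)$ denotes their disjoint union and $M$ the block diagonal matrix. Let $B=\F_2^\Gamma$, with standard basis $\delta_i$.

Let $U$ be the orthogonal sum of the following spaces:
\begin{itemize}
\item for each $i\in\Gamma$, a plane with isotropic basis $\psi_i,\psi_i^*$ such that $(\psi_i,\psi_i^*)=1$;
\item a space $U_\chi$ with orthonormal basis $\chi_u$, $u\in B$;
\item a space with orthonormal basis $\xi_{r,u}$, $1\le r\le4$, $u\in B$.
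\end{itemize}
Write $\omega_{r,u}=\omega_{\xi_{r,u}}$. Define operators on $U_\chi$ by
\[
P_i\chi_u=(-1)^{\sum_{j:(i,j)\in E}u_j}\,\chi_{u+\delta_i}.
\]
They are orthogonal involutions, hence symmetric. Since the graph has no $2$-cycles, $P_i$ and $P_j$ anticommute if $i$ and $j$ are adjacent, and commute otherwise. For $(i,j)\in E$ the operator $K_{ij}=P_iP_j$ is skew, so we regard it as an element of $\Lambda^2U_\chi$. Put
\begin{gather*}
e_{ij}=\psi_i\psi_j^*,\qquad J_{i,u}=\psi_i\,(P_i\chi_u),\qquad J^*_{i,u}=(P_i\chi_u)\,\psi_i^*,\\
z_u^\pm(a)=\sum_{i\in\Gamma_\pm}\big(p(a)_iJ_{i,u}+p'(a)_iJ^*_{i,u}\big),\qquad
h_u^\pm=\xi_{1,u}\xi_{2,u}\pm\sqrt{-1}\,\xi_{3,u}\xi_{4,u}.
\end{gather*}
Define $y=\Psi+\Theta:A\to\Lambda^4U$ by
\[
\Psi(a)=\frac14\sum_{(i,j)\in E}M(a)_{ij}\,e_{ij}K_{ij},\qquad
\Theta(a)=\sum_{u\in B}\big(z_u^+(a)h_u^++z_u^-(a)h_u^-\big).
\]

\emph{Step 2: the square of $\Psi$.} Apply \eqref{tensor} to two edges $(i,j)$ and $(i',j')$. The first term vanishes, since $\form{e_{ij}}{e_{i'j'}}\ne0$ would require a $2$-cycle. The trace of $K_{ij}K_{i'j'}$ is zero unless the two edges coincide, and in that case $e_{ij(-1)}e_{ij}=0$ by (W). So only the brackets remain.

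The $e_{ij}$ commute like matrix units. For a path $i\to j\to l$ we have $l\ne i$ and
\[
[e_{ij},e_{jl}]=e_{il},\qquad [K_{ij},K_{jl}]=[P_i,P_l].
\]
The last commutator is zero unless $i$ and $l$ are adjacent. If they are, then $(i,l)\in E$, as there are no directed $3$-cycles, and the commutator is $2K_{il}$. Each path arises from two ordered pairs of edges. Hence, by \eqref{mask},
\begin{equation}\label{psipsi}
\Psi(a)_{(1)}\Psi(a)=\frac14\sum_{(i,l)\in E}\big(M(a)^2\big)_{il}\,e_{il}K_{il}=\Psi(a^2).
\end{equation}

\emph{Step 3: the terms linear in $\Theta$.} By \eqref{action} and the relations $K_{ij}P_j=P_i$, $K_{ij}P_i=-P_j$,
\[
(e_{ij}K_{ij})_{(1)}J_{l,u}=\delta_{jl}J_{i,u},\qquad (e_{ij}K_{ij})_{(1)}J^*_{l,u}=\delta_{il}J^*_{j,u}.
\]
So \eqref{der} gives $\Psi(a)_{(1)}\Theta(a)=\frac12\Theta(a^2-\lambda(a)a)$. The higher products of $\Psi(a)$ with $\Theta(a)$ vanish by \eqref{action}, so $\Theta(a)_{(1)}\Psi(a)$ has the same value by skew-symmetry.

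Put $\Omega(a)=\sum_{r,u}v_r(a)\omega_{r,u}$. The operator $\Omega(a)_{(1)}$ kills $\Psi(a)$. It multiplies $\Theta(a)$ by $\frac12\lambda(a)$, because $v_1+v_2=v_3+v_4=\lambda$. Thus
\begin{equation}\label{psitheta}
\Psi(a)_{(1)}\Theta(a)+\Theta(a)_{(1)}\Psi(a)+2\,\Omega(a)_{(1)}y(a)=\Theta(a^2).
\end{equation}

\emph{Step 4: the square of $\Theta$.} We use \eqref{tensor} again. The elements $h_u^\pm$ commute, so there are no bracket terms. The only non-zero pairings are
\[
\form{z_u^\pm(a)}{z_u^\pm(a)}=2p'(a)p(a)=-q(a)/4,\qquad \form{h_u^\pm}{h_u^\mp}=-2.
\]
By (W), the pairings of the second kind contribute a combination of the elements
\[
\varphi\,\varphi'\sum_{u\in B}(P_i\chi_u)(P_j\chi_u),
\]
where $i,j$ lie in different copies of the graph, $\varphi\in\{\psi_i,\psi_i^*\}$ and $\varphi'\in\{\psi_j,\psi_j^*\}$. The symmetric operators $P_i$ and $P_j$ commute, so the tensor $\sum_uP_i\chi_u\otimes P_j\chi_u$ is symmetric. Its image in $\Lambda^2U_\chi$ is zero, and this contribution vanishes.

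By \eqref{square}, $h^+_{u(-1)}h^+_u+h^-_{u(-1)}h^-_u=-4(\omega_{1,u}+\omega_{2,u}-\omega_{3,u}-\omega_{4,u})$. This determines the contribution of the first kind. Adding \eqref{psipsi} and \eqref{psitheta}, we obtain
\begin{equation}\label{inF}
y(a)_{(1)}y(a)+2\,\Omega(a)_{(1)}y(a)=y(a^2)+q(a)\sum_{u\in B}(\omega_{1,u}+\omega_{2,u}-\omega_{3,u}-\omega_{4,u}).
\end{equation}

\emph{Step 5: passage to a code.} Choose distinct $g_1,\dots,g_6\in\F_2^3$ with $g_1+g_2=g_3+g_4=g_5+g_6$. Grade $U$ by $B\times B\times\F_2^3$ as follows:
\[
\begin{array}{c|c|c|c|c|c}
\xi_{1,u}&\xi_{2,u}&\xi_{3,u}&\xi_{4,u}&\psi_i,\ \psi_i^*&\chi_u\\\hline
(u,u,g_1)&(0,u,g_2)&(u,u,g_3)&(0,u,g_4)&(\delta_i,0,g_5)&(u,0,g_6)
\end{array}
\]
Every monomial of $y(a)$ has four factors of distinct degrees with sum zero. It remains to split the two-dimensional homogeneous components.

Let $\tilde U$ have the basis $\psi_i^t,\chi_u^t,\xi_{r,u}^t$, $t\in B$, graded by the same table. The vectors $\chi_u^t,\xi^t_{r,u}$ are orthonormal, $(\psi_i^t,\psi_i^{t+\delta_i})=1$, and all other pairings are zero. For $t\in B$ define an isometric embedding $\jmath_t:U\to\tilde U$ by
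\[
\psi_i\mapsto\psi_i^t,\qquad \psi_i^*\mapsto\psi_i^{t+\delta_i},\qquad \chi_u\mapsto\chi_u^t,\qquad \xi_{r,u}\mapsto\xi^t_{r,u}.
\]
Put $\tilde y=\sum_t\jmath_ty$ and $\tilde\Omega=\sum_t\jmath_t\Omega$.

Let $t\ne t'$. The image under $\jmath_t$ of a homogeneous component of $U$ is orthogonal to $\jmath_{t'}U$, unless the component is $\C\psi_i+\C\psi_i^*$ and $\delta_i=t+t'$. A monomial of $y(a)$ has at most one factor in that component. So $(\jmath_ty(a))_{(1)}\jmath_{t'}y(a)=0$ by (W). Also $(\jmath_t\Omega(a))_{(1)}\jmath_{t'}y(a)=0$. Therefore \eqref{inF} holds for $\tilde y$ and $\tilde\Omega$, with $\omega_{r,u}$ replaced by $\sum_t\jmath_t\omega_{r,u}$. The map $\tilde y$ is injective, because the coefficient of $\jmath_0(J_{i,0}\,\xi_{1,0}\xi_{2,0})$ in $\tilde y(a)$ is $p(a)_i$.

The group $B$ acts on $\tilde U$ by translating $t$. It acts by graded isometries and fixes $\tilde y(a)$. Every non-zero homogeneous component of $\tilde U$ is a regular representation of $B$. Its eigenspaces are lines, and they are mutually orthogonal because the characters take the values $\pm1$. Hence $\tilde U$ has an orthonormal homogeneous basis indexed by a subset of
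\[
\F_2^k:=B\times B\times\F_2^3\times\operatorname{Hom}(B,\pm1).
\]
The element $\tilde y(a)$ has degree zero for this finer grading, so it lies in $Q(\F_2^k)$.

Let $Z_r$ index the new basis of the span of all $\xi^t_{r,u}$, so that $|Z_r|=|B|^2$. The element $\sum_{t,u}\jmath_t\omega_{r,u}$ does not depend on the orthonormal basis of this span, and thus equals $\sum_{x\in Z_r}\omega_x$. This turns \eqref{inF} into \eqref{real}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abstract}]
Take $v=0$ and $q=0$ in Proposition~\ref{basic}. By polarization, $y:A\to H^k_2$ is an injective homomorphism. Moreover $\form{y(a)}{y(b)}=\frac12\form{y(ab)}\omega=0$.
\end{proof}

\subsection{The case of constant $v$}

\begin{lemma}\label{constant}
Let $j\ge k$ and $X=\F_2^{j^2}$, and let $v$ be constant. Then every function $q:X\to S^2A^*$ with $\sum_xq_x=0$ is realizable over $(X,v)$.
\end{lemma}

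\begin{proof}
If $v_x=v_0$ for all $x$, the second term of \eqref{real} is $4v_0(a)y(a)$. We can therefore replace the square $a^2$ by $a^2-4v_0(a)a$, which does not change $k$, and assume that $v=0$.

Identify $X$ with $\F_d^{\,j}$, where $d=2^j$, and let $\mathcal L$ be the set of affine $\F_d$-lines. For $l\in\mathcal L$ let $\Sigma_l$ be the set of functions obtained from $\kappa$ by the $\F_2$-affine injections $\F_2^k\to l$. The $\F_2$-affine group of $l$ is $2$-transitive, so it acts irreducibly on the complex functions on $l$ with zero sum. Hence $\Sigma_l$ spans this space.

We use Rado's theorem in its defect form \cite{Ra,P}: one can choose $r$ linearly independent vectors from $r$ different sets $\Sigma_l$ provided that
\[
\dim\operatorname{span}\bigcup_{l\in\mathcal L'}\Sigma_l+|\mathcal L\setminus\mathcal L'|\ge r\qquad\text{for all }\mathcal L'\subseteq\mathcal L.
\]
We check this for $r=|X|-1$. Suppose that the lines of $\mathcal L'$ divide $X$ into $b$ connected components, counting isolated points. Then the span has dimension $|X|-b$. At least $(b-1)|X|/2$ pairs of points lie in different components, and each such pair lies on a line outside $\mathcal L'$. A line contains $\binom d2<|X|/2$ pairs. So $|\mathcal L\setminus\mathcal L'|\ge b-1$, as required.

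Thus the functions on $X$ with zero sum have a basis $\kappa_i\in\Sigma_{l_i}$ with distinct lines $l_i$. Write $q=\sum_iq_i\kappa_i$ with $q_i\in S^2A^*$, and apply Proposition~\ref{basic} and Lemma~\ref{super}.
\end{proof}

\section{Moments}\label{sec:moments}

A \emph{trace} on a commutative algebra is a linear functional $\vartheta$ with $\vartheta((ab)c)=\vartheta(a(bc))$. In this section $A$ is a finite-dimensional commutative algebra with a unit $e$ and two traces $\varepsilon,\sigma$ such that
\begin{equation}\label{traces}
\varepsilon(2e)=1,\qquad \sigma(e)=0.
\end{equation}
We assume that these data are defined over a number field $K\subset\C$, and we enlarge $K$ so that $\sqrt{-1}\in K$. A subscript $K$ denotes the $K$-form.

\subsection{Rational moments}

Give $\bar A=\ker\varepsilon$ the product $a\circ b=ab-2\varepsilon(ab)e$. For $v\in\bar A^*$ define $\mathcal E(v)\in S^2\bar A^*$ by
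\begin{equation}\label{error}
\mathcal E(v)(a,b)=\varepsilon(ab)+v(a\circ b)-2v(a)v(b).
\end{equation}
Regard $L=\operatorname{Hom}_K(\bar A_K,K)\subseteq\bar A^*$ as a vector space over $\Q$. Let $\mathcal P$ be the space of polynomial functions $L\to\Q$ of degree at most $3$. A functional $\mu:\mathcal P\to\Q$ is specified by its moments, one element of $S^i_\Q L$ for each $0\le i\le3$. It extends to polynomials with values in any $\Q$-vector space.

For $a\in A_K$ define $\hat a:L\to K$ by $\hat a(v)=\varepsilon(a)+v(a-2\varepsilon(a)e)$. Then $\widehat{2e}=1$, and $\mathcal E(\cdot)(a,b)=\widehat{ab}-2\hat a\hat b$ for $a,b\in\bar A_K$.

\begin{lemma}\label{mu}
For $\vartheta\in\{\varepsilon,\sigma\}$ there is a functional $\mu_\vartheta:\mathcal P\to\Q$ such that $\mu_\vartheta(\hat a)=\vartheta(a)$ for all $a\in A_K$, and $\mu_\vartheta(f\mathcal E)=0$ for all affine $f:L\to\Q$. We can also arrange that $\mu_\varepsilon(f^2)>0$ for every non-zero real affine function $f$.
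\end{lemma}

\begin{proof}
Take $\vartheta(2e)$ as the moment of degree $0$ and $\vartheta|_{\bar A}$ as the first moment. The map $S^2_\Q L\to S^2_KL$ is surjective, so we can choose the second moment such that
\begin{equation}\label{second}
\mu(\hat a\hat b)=\tfrac12\vartheta(ab)
\end{equation}
for $a,b\in\bar A_K$. Then \eqref{second} holds for all $a,b\in A_K$, and $\mu(\mathcal E)=0$.

If $v_i$ is a $\Q$-basis of $L$, the element $\sum_i\big(v_i^2+(\sqrt{-1}\,v_i)^2\big)\in S^2_\Q L$ is positive definite and maps to zero in $S^2_KL$. Adding a large multiple of it makes the second moment positive definite. This gives the last assertion, since $\mu_\varepsilon(1)=1$ and the first moment of $\mu_\varepsilon$ is zero.

The conditions $\mu(f\mathcal E)=0$ for linear $f$ form a rational system of linear equations for the third moment. It is enough to solve it over $\C$. For an embedding $\gamma:K\to\C$ put $a^\gamma=\gamma\circ\hat a$. As $a$ runs over a basis of $\bar A_K$ and $\gamma$ over all embeddings, the $a^\gamma$ are coordinates on $L\otimes_\Q\C$. The system becomes
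\[
2\mu\big(a^{\gamma'}b^\gamma c^\gamma\big)=\mu\big(a^{\gamma'}(bc)^\gamma\big)
\]
for all $\gamma,\gamma'$ and all basis elements $a,b,c$. The right-hand sides are already defined, so we need only check that no monomial receives two different values. If $\gamma\ne\gamma'$, the monomial determines $\gamma$, $\gamma'$, $a$ and $\{b,c\}$. If $\gamma=\gamma'$, the right-hand side is $\frac12\gamma\big(\vartheta(a(bc))\big)$ by \eqref{second}. This is symmetric in $a,b,c$ because $\vartheta$ is a trace.
\end{proof}

\subsection{Integral weights}

Identify $L$ with $\Q^r$. A \emph{box} is a set $S=\{z/d:z\in\Z^r,\ |z_i|\le R\}$ with integers $d\ge1$ and $R\ge3$. Let $\ev_s$ denote evaluation at $s$.

\begin{lemma}\label{integers}
There are a box $S$ and integers $m_s(N)$, for $s\in S$ and $N\ge0$, such that
\[
\mu_\sigma+N\mu_\varepsilon=\sum_{s\in S}m_s(N)\ev_s
\]
on $\mathcal P$, and each $m_s(N)$ tends to $+\infty$ with $N$.
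\end{lemma}

\begin{proof}
A real polynomial of degree at most $3$ that is non-negative on $\Q^r$ has degree at most $2$ and is a sum of squares of affine functions. If it is non-zero, $\mu_\varepsilon$ is positive on it. By the separation theorem, $\mu_\varepsilon$ is an interior point of the real cone generated by all $\ev_s$, $s\in\Q^r$. It is then interior to the cone generated by finitely many of them.

Choose a box $S$ containing these points, with $d$ so divisible that $\mu_\varepsilon$ and $\mu_\sigma$ are integral on the basis $\prod_i\binom{dt_i}{k_i}$, $\sum k_i\le3$, of $\mathcal P$. Here the $t_i$ are the coordinates. This is possible because the non-constant basis elements have zero constant term and coefficients in $\frac d6\Z$. The dual basis consists of finite differences at $0$. Hence $\mu_\varepsilon$ and $\mu_\sigma$ are integral combinations of the $\ev_s$, $s\in S$.

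Being a rational interior point, $\mu_\varepsilon$ is also a combination of all the $\ev_s$, $s\in S$, with positive rational coefficients. Thus $N_0\mu_\varepsilon=\sum_sp_s\ev_s$ for some positive integers $N_0$ and $p_s$. For each $0\le j<N_0$ fix an integral expression for $\mu_\sigma+j\mu_\varepsilon$. For $N=j+lN_0$, add $l\sum_sp_s\ev_s$ to it.
\end{proof}

\section{The embedding}\label{sec:emb}

\begin{theorem}\label{tech}
Let $A$ be a finite-dimensional commutative algebra with a unit $e$ and traces $\varepsilon,\sigma$ satisfying \eqref{traces}, all defined over $\Qb$. For every sufficiently large $N$ there are a set $X$ of $N$ points, each lying on a plane of $X$, and an injective homomorphism $\phi:A\to V(X)_2$ such that
\[
\phi(2e)=\omega,\qquad \form{\phi(a)}{\phi(b)}=\tfrac18(N\varepsilon+\sigma)(ab).
\]
\end{theorem}

We first derive the results stated in the Introduction.

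\subsection{Proof of Theorems~\ref{main} and~\ref{iff}}

(a) The condition on $\tau$ is linear, so we may take $\tau$ defined over $\Qb$. Adjoin a new unit $e$ to $A$. On $\C e\oplus A$ define $\varepsilon$ and $\sigma$ by \eqref{traces}, $\varepsilon|_A=0$ and $\sigma|_A=8\tau$. Both are traces, by invariance of the form. Theorem~\ref{tech} gives an embedding of metrized algebras $A\to V(X)_2$. We have $V(X)\subseteq H^m$ for all large $m$, and Lemma~\ref{holo} gives the holomorphic extension.

(b) Apply Theorem~\ref{tech} with $\varepsilon(a)=\form ae/(2\form ee)$ and $\sigma=0$. It embeds $A[N/2]$ into $V(X)_2$ with $2e\mapsto\omega$, for every large $N$. The diagonal map to $V(X)^{\otimes16}\subseteq V(X\times\F_2^4)$ then embeds $A[8N]$ and sends $2e$ to the Virasoro element.

A non-zero word of $D(X\times\F_2^4)$ has weight $8N$ or $16w$, where $w$ is the weight of a non-zero word of $D(X)$. Words of $D(X)$ meet each plane of $X$ in an even number of points, and every point lies on a plane. So $w\ge2$, and Lemma~\ref{holo} applies.

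(c) Divide the form by $|G|$, and let $\phi:A\to V_2$ be an embedding given by (a) or (b), with $V$ holomorphic. The tensor power $V^{\otimes G}$ is holomorphic, framed and OZ, and $G$ permutes its factors. Send $a$ to the sum over $g\in G$ of $\phi(g^{-1}a)$ placed in the factor $g$. This is a $G$-equivariant embedding for the undivided form. In case (b) it sends $2e$ to the Virasoro element. This proves Theorem~\ref{main}.

In Theorem~\ref{iff}, (i) implies (ii) by Theorem~\ref{main}(a), and (ii) implies (iii) by Lemma~\ref{holo}. Every framed VOA has a $\Z[\frac12]$-form \cite{DLR}, so (iii) implies (iv). Proposition~\ref{necessary} shows that (iv) implies (i). \qed

\subsection{Constructing $X$}

We use the notation of Section~\ref{sec:moments}, and apply Section~\ref{sec:real} to the algebra $(\bar A,\circ)$. Let $S$ and $m_s=m_s(N)$ be given by Lemma~\ref{integers}. By Lemma~\ref{mu},
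\begin{equation}\label{sums}
\sum_sm_s=N,\qquad \sum_sm_s\,s=\sigma|_{\bar A},\qquad \sum_sm_sf(s)\,\mathcal E(s)=0
\end{equation}
for all affine $f:L\to\Q$.

Let $\mathcal R$ be the set of quadruples $\mathbf s=(s_1,\dots,s_4)\in S^4$ with $s_1+s_2=s_3+s_4$. For $\mathbf s\in\mathcal R$ let $v^{\mathbf s}:\F_2^k\to S$ be $s_r$ on $Z_r$ and $0$ elsewhere. Note that $S$, $\mathcal R$ and $k$ do not depend on $N$.

The numbers $2^{k^2}-1$ and $2^{(k+1)^2}-1$ are coprime. So for large $N$ there are $\F_2$-spaces $W_{s,j}$, each of dimension $k^2$ or $(k+1)^2$, with
\[
m_s=1+\sum_j\big(|W_{s,j}|-1\big).
\]
For each $s$ their number tends to infinity with $N$. In the space $\mathcal W=\bigoplus_s\F_2o_s\oplus\bigoplus_{s,j}W_{s,j}$ consider the sets
\[
X_{s,j}=o_s+W_{s,j},\qquad X_s=\bigcup_jX_{s,j},\qquad X'=\bigcup_sX_s.
\]
Then $|X_s|=m_s$ and $|X'|=N$. Define $v:X'\to\bar A^*$ by $v_x=s$ for $x\in X_s$.

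For each $(\mathbf s,g)\in\mathcal R\times\F_2^k$ choose a point $x(\mathbf s,g)\in X_{s,j}\setminus\{o_s\}$, where $s=v^{\mathbf s}(g)$. For large $N$ we can use a different pair $(s,j)$ for each $(\mathbf s,g)$. Let $\mathcal W_0\subseteq\mathcal W$ be spanned by the sums $\sum_{g\in\Pi}x(\mathbf s,g)$, where $\mathbf s\in\mathcal R$ and $\Pi$ is a plane of $\F_2^k$.

Non-zero words of $C(\F_2^k)$ have weight at least $4$. Hence a non-zero element of $\mathcal W_0$ has non-zero components in at least four of the summands $W_{s,j}$. A difference of two points of $X'$ has at most two such components. Therefore $X'$ injects into $\mathcal W/\mathcal W_0$. Let $X$ be its image, and keep the notation $X_{s,j}$, $X_s$ and $v$. Every point of $X$ lies on a plane inside some $X_{s,j}$.

The map $g\mapsto x(\mathbf s,g)\in X$ is injective. It is affine, because it sums to zero over every plane. Let $Y_{\mathbf s}$ be its image and $\kappa_{\mathbf s}$ the function on $Y_{\mathbf s}$ corresponding to $\kappa$. By construction, any two of the sets $X_{s,j}$ and $Y_{\mathbf s}$ have at most one common point.

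\subsection{Proof of Theorem~\ref{tech}}

We claim that the function $x\mapsto\mathcal E(v_x)$ is realizable over $(X,v)$.

Suppose that $f:S\to\Q$ satisfies $f(s_1)+f(s_2)=f(s_3)+f(s_4)$ for all $\mathbf s\in\mathcal R$. Then $f$ has constant differences in each coordinate direction, so it is affine. By duality, the last equation in \eqref{sums} yields forms $q_{\mathbf s}\in S^2\bar A^*$ such that
\[
m_s\,\mathcal E(s)=|Z_1|\sum_{\mathbf s\in\mathcal R}\big(\delta_{s,s_1}+\delta_{s,s_2}-\delta_{s,s_3}-\delta_{s,s_4}\big)\,q_{\mathbf s}\qquad(s\in S).
\]
This says that the function $x\mapsto\mathcal E(v_x)-\sum_{\mathbf s}q_{\mathbf s}\kappa_{\mathbf s}(x)$ has zero sum on each $X_s$. We write it as $\sum_{s,j}q_{s,j}$, where $q_{s,j}$ is supported on $X_{s,j}$, agrees with it away from $o_s$, and has zero sum. Each $q_{s,j}$ is realizable over $X_{s,j}$ by Lemma~\ref{constant}. Each $q_{\mathbf s}\kappa_{\mathbf s}$ is realizable over $Y_{\mathbf s}$ by Proposition~\ref{basic}. The claim follows from Lemma~\ref{super}.

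Let $y:\bar A\to Q(X)$ be the resulting map, and define
\[
\phi(2e)=\omega,\qquad \phi(a)=\omega_v(a)+y(a)\quad(a\in\bar A).
\]
The map $\phi$ is injective because $y$ is. For $a\in\bar A$, equations \eqref{real} and \eqref{error} give
\[
\phi(a)^2=y(a\circ a)+\sum_x\big(2v_x(a)^2+\mathcal E(v_x)(a)\big)\omega_x=\phi(a\circ a)+\varepsilon(a^2)\,\omega=\phi(a^2).
\]
Both algebras are commutative and $\phi(e)$ is the unit of $V(X)_2$, so $\phi$ is a homomorphism.

Finally, the first two equations in \eqref{sums} show that $\form{\phi(a)}\omega=\frac14(N\varepsilon+\sigma)(a)$ for $a=2e$ and for $a\in\bar A$. Therefore
\[
\form{\phi(a)}{\phi(b)}=\tfrac12\form{\phi(ab)}\omega=\tfrac18(N\varepsilon+\sigma)(ab)
\]
for all $a,b\in A$. \qed

\end{document}
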